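# Commuting involution graphs of finite simple groups have diameter at most nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a conjugacy class of involutions in a finite nonabelian simple group. We prove that the commuting graph on $X$ is connected of diameter at most $9$, apart from an explicit list of cases in which it is disconnected. In particular, every component has diameter at most $9$, whatever the type, rank, field and class. No such bound holds for arbitrary finite groups.

## 1. Introduction

Let $X$ be a conjugacy class of involutions in a group $G$. The *commuting involution graph* $\mathcal C(G,X)$ has vertex set $X$, and two distinct vertices are adjacent when they commute. These graphs go back to Fischer's work on 3-transposition groups [F]. Their connectivity and diameter have been studied one family at a time. For simple groups, the main known results are these.

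* **Alternating groups.** Bates, Bundy, Perkins and Rowley [BBPR1] determined which graphs for symmetric groups are connected, and bounded their diameter by $4$.
* **Linear groups.** The same authors [BBPR2] treated $\mathrm{PSL}_2(q)$, $\mathrm{SL}_3(q)$, and $\mathrm{SL}_n$ in characteristic $2$. Baek and Han [BH] found the exact diameter, which is at most $4$, for every noncentral class of involutions of $\mathrm{GL}_n(F)$ with $n\ge3$.
* **Other groups of Lie type.** Everett [E] treated $\mathrm{SU}_3(q)$, and Everett and Rowley [ER] treated $\mathrm{PSp}_4(q)$. Aubad and Rowley [AR] treated certain exceptional groups in characteristic $2$.
* **Sporadic groups.** Most classes were treated in [BBHR, RT, Ta].

Connectivity was studied by Aschbacher [A]. For the spanning subgraph whose edges $\{x,y\}$ satisfy $xy\in X$, it was settled for Lie type in characteristic $2$ in [GGL] and for sporadic groups in [CVP].

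Uniform diameter bounds are known for larger vertex sets. Examples are the theorem of Brauer and Fowler [BF] on the set of all involutions, and the bound $10$ of Segev–Seitz [SS] and Morgan–Parker [MP] on all nonidentity elements. The paths in those theorems leave the class $X$. I know of no previous diameter bound for a single class in unitary, symplectic or orthogonal groups of arbitrary dimension, or in $F_4(q)$, $E_6(q)$, $E_7(q)$, $E_8(q)$ for arbitrary $q$.

We prove one bound for all finite simple groups.

**Theorem 1.** *Let $X$ be a conjugacy class of involutions in a finite nonabelian simple group $G$. Then $\mathcal C(G,X)$ is connected of diameter at most $9$, except in the following cases, where it is disconnected.*

1. *$G$ is $\mathrm{PSL}_2(2^n)$, $\mathrm{PSU}_3(2^n)$ or $\mathrm{Sz}(2^n)$. The components are complete graphs.*
2. *$G=\mathrm{Alt}(4m+1)$ and the elements of $X$ fix exactly one point. There are $4m+1$ components, each of diameter at most $4$.*

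**Theorem 2.** *If $G$ is of exceptional Lie type in odd characteristic and $G\ne{}^2G_2(3)'$, then the diameter is at most $4$, except possibly for the two classes of $E_7(q)$ that lift to elements of order $4$ in the simply connected group.*

Since $\mathrm{Alt}(6)$ gives diameter $4$, the best constant in Theorem 1 lies between $4$ and $9$. We do not determine it.

The method is to factorize group elements into a bounded number of unipotent pieces, and to cross each piece in a bounded number of steps. The proof uses the classification of finite simple groups and the known classes of involutions. It involves no new computer calculation, but it quotes published calculations for the sporadic groups.

## 2. General tools

A *walk of length $m$* is a sequence $x_0,\dots,x_m$ in $X$ whose consecutive terms commute. Repetitions are allowed. We write $d$ for distance and $\operatorname{diam}X$ for the diameter, which is infinite if the graph is disconnected. We may replace $X$ by its image under any automorphism of $G$.

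**Lemma 2.1.** *If $x_0,\dots,x_m$ is a walk and $g\in C_G(x_0)\cdots C_G(x_m)$, then $d(x_0,gx_mg^{-1})\le m$.*

*Proof.* Write $g=c_0\cdots c_m$ with $c_i\in C_G(x_i)$. Put $g_i=c_0\cdots c_i$ and $y_i=g_ix_ig_i^{-1}$. Then $y_0=x_0$, and $y_{i+1}=g_ix_{i+1}g_i^{-1}$ commutes with $y_i$. ∎

We also use a classical fact about coprime action [Go, Theorem 5.3.16].

**Lemma 2.2.** *If a four-group $\{1,a,b,c\}$ acts on a $p$-group $Q$ with $p$ odd, then $Q=C_Q(a)C_Q(b)C_Q(c)$.*

For abelian $Q$ this follows from the eigenspace decomposition. The general case follows by induction modulo $Z(Q)$.

Now let $G$ be of Lie type in characteristic $p$, with Borel subgroup $B=UT$ and Weyl group $\mathcal W$. We use two facts about its building [Ti, Chapter 3].

* Any two chambers lie in a common apartment. Thus any pair of Borel subgroups is conjugate to $(B,B^w)$ for some $w\in\mathcal W$.
* Any two conjugate parabolic subgroups have a common opposite.

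Let $P=QL$ and $P^-=Q^-L$ be opposite parabolic subgroups, with unipotent radicals $Q$ and $Q^-$. Each radical is transitive on the opposites of its parabolic subgroup. So the second fact gives the Gauss decomposition
$$G=QQ^-QL. \tag{1}$$

**Proposition 2.3.** *Suppose $p$ is odd and $X\cap T\ne\emptyset$.*

1. *Suppose each $t\in X\cap T$ begins a sequence $t=a_1,\dots,a_r$ in $X\cap T$ such that $U^w=C_{U^w}(a_1)\cdots C_{U^w}(a_r)$ for all $w\in\mathcal W$. Then $\operatorname{diam}X\le 2r-1$.*
2. *Suppose that for all $t,t'\in X\cap T$ there is $c\in X\cap T$ with $tc,t'c\in X$. Then $\operatorname{diam}X\le4$.*

*Proof.* Let $x,y\in X$. After conjugation, $x\in B$ and $y\in B^w$. By Sylow's theorem, $x=utu^{-1}$ and $y=u't'u'^{-1}$ with $t,t'\in X\cap T$, $u\in U$ and $u'\in U^w$.

In (1), taking inverses gives $u\in C_G(a_r)\cdots C_G(a_1)$. So $d(a_r,x)\le r-1$ by Lemma 2.1. Likewise $y$ is within distance $r-1$ of $X\cap T$, which is a clique.

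In (2), Lemma 2.2 applies to the sequences $t,tc,c$ and $t',t'c,c$. So both $x$ and $y$ are within distance $2$ of $c$. ∎

Elements of $T$ that are conjugate in $G$ are conjugate under $\mathcal W$, by the Bruhat decomposition. So $X\cap T$ is a single $\mathcal W$-orbit.

**Proposition 2.4.** *Suppose $p$ is odd and $x\in X\cap L$. Suppose that for each $l\in L$ there are elements $x=y_0,y_1,y_2,y_3=lxl^{-1}$ of $X\cap L$ with every $y_{i-1}y_i\in X$. Then $\operatorname{diam}X\le6$.*

*Proof.* Write $g\in G$ as $u_1u_2u_3l$ according to (1). The four-group $\langle y_{i-1},y_i\rangle$ normalizes $Q$ and $Q^-$. Hence
$$u_i\in C_G(y_{i-1})\,C_G(y_{i-1}y_i)\,C_G(y_i).$$
Apply Lemma 2.1 to $u_1u_2u_3$ and the walk $y_0,\ y_0y_1,\ y_1,\ y_1y_2,\ y_2,\ y_2y_3,\ y_3$. This gives $d(x,gxg^{-1})\le6$. ∎

**Proposition 2.5.** *Let $A\trianglelefteq P$ and $A^-\trianglelefteq P^-$ be abelian. If some walk of length $\delta$ begins in $A$ and ends in $A^-$, then $\operatorname{diam}X\le2\delta+3$.*

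*Proof.* Given $x,y\in X$, choose $g,h$ with $x\in A^g$ and $y\in A^h$. Let $(P^-)^k$ be opposite to both $P^g$ and $P^h$. Both opposite pairs are conjugate to $(P,P^-)$. So the clique $X\cap(A^-)^k$ is joined to each of the cliques $X\cap A^g$ and $X\cap A^h$ by a walk of length $\delta$. Crossing the three cliques takes at most three more steps. ∎

## 3. Classical groups in odd characteristic

Let $q$ be odd. By [BBPR2], the graph of $\mathrm{PSL}_2(q)$ has diameter at most $4$ for $q\ge7$, and diameter $3$ if also $q\equiv3\pmod4$. The group $\mathrm{PSL}_2(5)\cong\mathrm{Alt}(5)$ is one of the exceptions in Theorem 1. By [E], the graph of $\mathrm{PSU}_3(q)$ has diameter $3$.

So let $G$ be linear, unitary, symplectic or orthogonal, with natural module $V$ of dimension at least $3,4,4,7$ respectively. Write $\beta$ for the form, if there is one. An element of $X$ is the image of some $x$ in $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ such that $x^2=\nu$ is a scalar.

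If $G$ is linear and $\nu$ is a square, then $X$ is the image of a class of involutions of $\mathrm{GL}(V)$, and [BH] applies. In the unitary case $\nu=\mu^2$ with $\mu^{q+1}=\pm1$. In the symplectic and orthogonal cases $\nu=\pm1$. This leaves four cases:

1. $V$ is the orthogonal sum of two nondegenerate eigenspaces of $x$;
2. $V$ is the sum of two totally singular eigenspaces of $x$;
3. $G$ is not unitary, $\nu$ is a nonsquare, and $q\equiv3\pmod4$;
4. $G$ is linear, $\nu$ is a nonsquare, and $q\equiv1\pmod 4$.

### 3.1. Nondegenerate eigenspaces

The *size* of a nondegenerate subspace is its dimension, or half its dimension in the symplectic case. Let $r_W$ act as $-1$ on $W$ and as $1$ on $W^\perp$.

For a suitable $W$, the class $X$ consists of the projective images of all $r_{W'}$ with $W'$ isometric to $W$. This follows from Witt's theorem, since the stabilizer of $W$ realizes all determinants and spinor norms. Join two such subspaces when their involutions commute, that is, when one is invariant under the involution of the other.

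We may assume that $W$ and $W^\perp$ have sizes $k\le h$. Let $D(k,h)$ be the largest diameter of such a graph for the given kind of form, so $D(0,h)=0$. Put $\eta=1$ in the orthogonal case and $\eta=0$ otherwise.

**Lemma 3.1.** *Let $1\le a\le k\le h$ and $h\ge3+\eta$.*

1. *If $3a+\eta\le k$, then $D(k,h)\le1+D(k-a,h)$.*
2. *If $3a+\eta\le h$, then $D(k,h)\le2+D(k-a,h)$.*

*Proof.* Let $W,W'$ be vertices, and let $A\le W'$ be nondegenerate of size $a$. It suffices to find a vertex containing $A$ within distance $1$, respectively $2$, of $W$. We can then reach $W'$ by working in $A^\perp$.

Let $A_+$ and $A_-$ be the projections of $A$ to the eigenspaces of $r_W$. Let $\rho_\pm$ be the rank of $\beta$ on $A_\pm$. The form on $A$ is the sum of the two pulled-back forms, so $\rho_++\rho_-\ge\dim A$. Inside its eigenspace, $A_\pm$ lies in a nondegenerate subspace of dimension $2\dim A_\pm-\rho_\pm$. The sum $Z$ of these two subspaces is nondegenerate and $r_W$-invariant. It contains $A$ and has size at most $3a$.

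We use the following extension property.

> Let $R$ be $W$ or $W^\perp$, and let $Z$ be nondegenerate and $r_W$-invariant with $\operatorname{size}Z+\eta\le\operatorname{size}R$. In the orthogonal case, assume that $r_W$ has an eigenspace of dimension at least $2$ on $Z^\perp$. Then $Z$ lies in an $r_W$-invariant subspace isometric to $R$.

To see this, add to $Z$ nondegenerate subspaces of the two eigenspaces on $Z^\perp$. In the orthogonal case, let the eigenspace of dimension at least $2$ contribute a nonzero proper subspace. That subspace can be given either discriminant.

The extra assumption is automatic when $\dim Z^\perp\ge3$, so it needs checking only when $R=W^\perp$ and $k=1$. In that case our $Z$ either contains $W$ or equals $A$, and the assumption holds.

Taking $R=W$ proves (1). For (2), taking $R=W^\perp$ gives a vertex $W_1$ within distance $1$ of $W$ such that $A\le W_1^\perp$. Thus $A$ is $r_{W_1}$-invariant. If $a=k$, then $A=W'$ is adjacent to $W_1$. If $a<k$, the extension property for $r_{W_1}$ extends $A$ to a neighbour of $W_1$. ∎

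Suppose $h\ge4$, and put $b=\lfloor(h-1)/3\rfloor$, so that $k\le3b+3$. Part (2) lowers $k$ by up to $b$ at cost $2$. Part (1) lowers $k$ by one at cost $1$, provided $k\ge4$.

* If $b\ge3$, then $k\le4b$ and $D(k,h)\le8$.
* If $b=2$, then $k\le9$ and $D(k,h)\le1+8$.
* If $b=1$, then $k\le6$ and $D(k,h)\le3+6$.

If $h=3$, then $G$ is not orthogonal, and part (2) gives $D(k,3)\le6$.

Four cases with $h\le2$ remain. The class $(k,h)=(1,1)$ of $\mathrm{PSp}_4(q)$ is a class $(1,4)$ of $\Omega_5(q)$. The class $(2,2)$ of $\mathrm{PSU}_4(q)$ is a class $(2,4)$ of $\mathrm P\Omega_6^-(q)$. The argument above covers both.

The other two are $(1,2)$ in $\mathrm{PSp}_6(q)$ and $(2,2)$ in $\mathrm{PSp}_8(q)$. Negating any two of the first three standard hyperbolic planes gives three elements of $X\cap T$ with product $1$. So $\operatorname{diam}X\le5$ by Lemma 2.2 and Proposition 2.3(1).

### 3.2. Totally singular eigenspaces

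Let $\dim V=2n$. For complementary totally singular subspaces $M,M'$, let $x(M,M')$ be the projective involution with these eigenspaces. Fix $x=x(M,M')\in X$.

The unipotent radical $Q$ of the stabilizer of $M$ is transitive on the totally singular complements of $M$. So $X$ contains every $x(N,N')$ with $N$ in the $G$-orbit of $M$.

An element $u\in Q$ determines the form $S(v,w)=\beta(uv-v,w)$ on $M'$. This identifies $Q$ with the additive group of symmetric forms in the symplectic case, and of alternating forms in the orthogonal case. In the unitary case we obtain the Hermitian forms, after rescaling.

Call $S$ *split* if $M'=N_1\oplus N_2$ with $S$ vanishing on each $N_i$. In the orthogonal case we also require $\dim N_1$ to be even. If $S$ is split, the subspaces
$$R_i=N_i\oplus(M\cap N_i^\perp)$$
are complementary, totally singular, and invariant under both $u$ and $x$. The parity condition ensures that $R_1$ lies in the orbit of $M$. So $x(R_1,R_2)$ lies in $X$ and commutes with both $u$ and $x$.

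*Every $S$ is a sum of two split forms.* In the orthogonal case $n\ge4$, so $S$ is a sum of two degenerate alternating forms. Each of these is split, since a radical vector can be used to adjust the parity.

In the other cases $n\ge2$. After diagonalizing, we may write $S$ as an orthogonal sum of zero blocks, blocks of dimension $2$, and nondegenerate blocks of dimension $3$. A block of the last kind contains a hyperbolic plane. The claim now follows from
$$\begin{pmatrix}a&0\\0&b\end{pmatrix}=\begin{pmatrix}a&1\\1&0\end{pmatrix}+\begin{pmatrix}0&-1\\-1&b\end{pmatrix},$$
$$\begin{pmatrix}0&1&0\\1&0&0\\0&0&c\end{pmatrix}=\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix}+\begin{pmatrix}0&0&-1\\0&0&0\\-1&0&c\end{pmatrix}.$$

So each $u\in Q$ lies in $C_G(b_1)C_G(b_2)$ for some $b_1,b_2\in X$ commuting with $x$. Lemma 2.1, applied to the walk $x,b_1,x,b_2,x$, gives
$$d\big(x(M,M'),x(M,M'')\big)\le4$$
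for every totally singular complement $M''$ of $M$.

Now let $y=x(N,N')$, with $N$ in the orbit of $M$. Choose a hyperbolic basis of $V$ containing bases of both $M$ and $N$. Let $M''$ and $N''$ be their coordinate complements. Then $x(M,M'')$ and $x(N,N'')$ are diagonal, so they commute. Hence $d(x,y)\le4+1+4=9$.

### 3.3. Nonsquare $\nu$ with $q\equiv3\pmod4$

After scaling, $x^2=-1$. Then $x$ makes $V$ a vector space over $\mathbb F_{q^2}$, and this space is Hermitian if $V$ has a form. So the elements of square $-1$ form a single class in $\mathrm{GL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm O(V)$. If $V$ is orthogonal of dimension $2n$, its type is $(-1)^n$.

**Lemma 3.2.** *Let $q\equiv3\pmod4$. Any two elements of order $4$ in $\mathrm{SL}_2(q)$ are the ends of a sequence $j_0,j_1,j_2,j_3$ of elements of order $4$ in which consecutive terms anticommute.*

*Proof.* The graph of $\mathrm{PSL}_2(q)$ has diameter $3$ for $q>3$, and is a triangle for $q=3$. Every edge $\{a,b\}$ lies in the triangle $\{a,b,ab\}$. So any two vertices are joined by a walk of length exactly $3$ whose consecutive terms are distinct. Distinct commuting involutions lift to anticommuting elements. ∎

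Suppose first that $G$ is not orthogonal of minus type. Then the matrix group has a Levi subgroup $L$ with $O^{p'}(L)=\mathrm{SL}_2(q)^m$, in which $(-1,\dots,-1)$ acts as $-1$ on $V$. To obtain it, use $\mathrm{GL}_2$ blocks, with one final $\mathrm{Sp}_2$ block for $\mathrm{Sp}_{2n}$ when $n$ is odd.

The $m$-tuples of elements of order $4$ square to $-1$ and are all conjugate. We may therefore assume that their images lie in $X$. They form an $L$-invariant set, and the product of two componentwise anticommuting tuples is another such tuple. Lemma 3.2 and Proposition 2.4 give $\operatorname{diam}X\le6$.

Now let $G=\mathrm P\Omega^-_{2n}(q)$ with $n$ odd. The centralizer $\mathrm{GU}_n(q)$ of $x$ contains elements of both spinor norms. Conjugating coordinates in an orthonormal $\mathbb F_{q^2}$-basis has determinant $-1$ and sends $x$ to $-x$. So every element of $\mathrm O(V)$ with square $-1$ has its image in $X$. The next lemma therefore gives $\operatorname{diam}X\le2$.

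**Lemma 3.3.** *Let $q\equiv3\pmod4$, and let $x,y\in\mathrm O(V)$ have square $-1$. Then some element of $\mathrm O(V)$ with square $-1$ commutes with both.*

*Proof.* The element $x$ inverts $g=xy^{-1}$. Split off the generalized $(-1)$-eigenspace of $g$, and replace $y$ by $-y$ on it. Treating the two summands separately, we may assume that $g+1$ is invertible. Then $\pi=(g-1)(g+1)^{-1}$ is skew-adjoint and anticommutes with $x$.

It suffices to find an $x$-invariant decomposition $V=V_1\perp V_2$ with $\pi V_1\le V_2$ and $\pi V_2\le V_1$. Indeed, $r_{V_1}$ then commutes with $x$ and inverts $g$, so $xr_{V_1}$ is the required element. By induction, it suffices to find a nonzero nondegenerate subspace with such a decomposition.

Put $K=\mathbb F_q[x]$, and let $h$ be the Hermitian $K$-form with trace $\beta$. For odd $j$, both $\pi^j$ and $x\pi^j$ are skew-adjoint, so $h(\pi^jv,v)=0$ for all $v$. Hence $E(v)=K[\pi^2]v$ is orthogonal to $\pi E(v)$. The primary decomposition of the self-adjoint map $\pi^2$ is orthogonal. So we may assume that $\pi^2$ has minimal polynomial $f^e$, with $f\in\mathbb F_q[t]$ irreducible.

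Suppose $f\ne t$. Choose $v$ with $h(f(\pi^2)^{e-1}v,v)\ne0$. The ideal
$$\{a\in K[t]:a(\pi^2)v\perp E(v)\}$$
is Galois-stable, because every $h(\pi^{2j}v,v)$ lies in $\mathbb F_q$. It contains $f^e$ but not $f^{e-1}$, so it equals $(f^e)$. Thus $E(v)$ is nondegenerate. So is $\pi E(v)$, since $\pi^2$ is invertible. Take $E(v)\perp\pi E(v)$.

Otherwise $\pi^m=0\ne\pi^{m-1}$ for some $m$. If $m$ is odd, choose $v$ with $h(\pi^{m-1}v,v)\ne0$. The vectors $\pi^jv$ with $j<m$ have an invertible antitriangular Gram matrix. Again take $E(v)\perp\pi E(v)$.

If $m$ is even, choose $v$ with $\pi^{m-1}v\ne0$. The vectors $\pi^jv$ with $j<m$ are $K$-independent, so there is $w$ with $h(\pi^jv,w)=\delta_{j,m-1}$. The vectors $\pi^jv,\pi^jw$ have an invertible block antitriangular Gram matrix. Take
$$\big(E(v)+\pi E(w)\big)\perp\big(\pi E(v)+E(w)\big).\qquad∎$$

### 3.4. Linear groups with nonsquare $\nu$ and $q\equiv1\pmod4$

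Here $\dim V=2m$ and $1=\det x=(-\nu)^m$. Since $-\nu$ is a nonsquare, $m$ is even. So $V=V_1\oplus V_2$ with each $V_i$ an $x$-invariant subspace of dimension $m$.

Let $b$ act as $x$ on $V_1$ and as $-x$ on $V_2$. It commutes with $x$. It is conjugate to $x$ in $\mathrm{SL}(V)$, because the determinant is surjective on the centralizer $\mathrm{GL}_m(q^2)$.

Let $Q$ and $Q^-$ be the two block unitriangular groups. On each of these vector spaces $x$ acts with square $1$, and $b$ acts as its negative. So each is the direct sum of the centralizers of $x$ and $b$ in it. By Lemma 2.1, applied to the walk $x,b,x,b,\dots$, we get $\operatorname{diam}X\le7$ once we know that
$$\mathrm{SL}(V)=Q(Q^-Q)^3.\tag{2}$$

Factorizations of this kind are known (see [U]); here is a short proof. Gaussian elimination applied to $\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ shows that
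$$\operatorname{diag}\big(1+rs,(1+sr)^{-1}\big)\in(Q^-Q)^2$$
whenever $1+rs$ is invertible. Taking $r$ invertible, we obtain every $e=\operatorname{diag}(C,C'^{-1})$ with $C,C'$ conjugate in $\mathrm{GL}_m(q)$. Block diagonal matrices normalize $Q$ and $Q^-$. So for two such elements,
$$Q^-e_1e_2Q=Q^-e_1Qe_2\subseteq Q^-QQ^-e_2Q\subseteq(Q^-Q)^3.$$

Let $\operatorname{diag}(A_1,A_2)$ have determinant $1$. Every element of $\mathrm{SL}_m(q)$ is a commutator in $\mathrm{GL}_m(q)$ [Th]. So $A_1^{-1}A_2^{-1}=C_2^{-1}C_2'$ with $C_2,C_2'$ conjugate. Put $C_1=A_1C_2^{-1}$ and $C_1'=C_2'^{-1}C_1C_2'$. Then $\operatorname{diag}(A_1,A_2)=e_1e_2$, where $e_i=\operatorname{diag}(C_i,C_i'^{-1})$. Now (2) follows from (1).

## 4. Exceptional groups in odd characteristic

By [GLS, Table 4.5.1], there is one class of involutions in $G_2(q)$, ${}^3D_4(q)$ and ${}^2G_2(q)$. There are two in $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$ and $E_8(q)$, and three in the simple group $E_7(q)$. Write $T[2]=\{t\in T:t^2=1\}$.

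### 4.1. Classes covered by Proposition 2.3(2)

**Types $G_2$ and ${}^3D_4$.** Here $T[2]$ is a four-group. Take $c\notin\{1,t,t'\}$.

**Types $F_4$ and ${}^2E_6$.** Here $T[2]$ is the coroot lattice of $F_4$ modulo $2$. Its nontrivial $\mathcal W$-orbits are $R\setminus\{1\}$ and $T[2]\setminus R$, where $R$ is a subgroup of order $4$ and index $4$. These represent the two classes. For the first, argue as for $G_2$. For the second, take $c\notin R\cup tR\cup t'R$.

**The class of $h_\alpha(-1)$ in types $E_6,E_7,E_8$.** For any two roots $\alpha,\alpha'$ there is a root $\gamma$ having inner product $\pm1$ with each. Take $c=h_\gamma(-1)$.

**The other class in types $E_6,E_8$.** Here $T[2]$ is the root lattice modulo $2$, an orthogonal space of type $O_6^-(2)$ or $O_8^+(2)$. The set $X\cap T$ consists of its nonzero singular vectors. Take $c$ to be such a vector, orthogonal to both $t$ and $t'$ and distinct from them.

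In all these cases $\operatorname{diam}X\le4$.

### 4.2. The other two classes of $E_7(q)$

Use Bourbaki's numbering, and let $\Lambda$ be the root lattice. On $\Lambda/2\Lambda$ we have the quadratic form $\kappa(v)=(v,v)/2$. The radical of its bilinear form is spanned by $z=\alpha_2+\alpha_5+\alpha_7$, and $\kappa(z)=1$. The quotient $\bar\Lambda$ by this radical is a symplectic space, on which $\mathcal W$ induces $\mathrm{Sp}_6(2)$. Every root $\alpha$ has nonzero image $\bar\alpha$.

An involution of the adjoint torus is a character $(-1)^f$, where $f$ is a nonzero linear form on $\Lambda/2\Lambda$. Those with $f(z)=0$ are the elements $h_\alpha(-1)$.

Those with $f(z)=1$ correspond to the quadratic forms $\varphi=\kappa+f$ on $\bar\Lambda$ that polarize to the symplectic form. They form two $\mathcal W$-orbits, according to the type of $\varphi$. The involution centralizes the root subgroup $U_\alpha$ exactly when $\varphi(\bar\alpha)=1$. Also, $\varphi+(v,\cdot)$ has the same type as $\varphi$ exactly when $\varphi(v)=0$.

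**Suppose $q\equiv1\pmod4$.** Every such character extends to the weight lattice with values in $\mathbb F_q^\times$. So all these involutions lie in $T$, and they represent both remaining classes.

Given $\varphi$, choose an anisotropic plane $\Pi\le\bar\Lambda$. The nondegenerate $4$-space $\Pi^\perp$ has a basis $v_1,\dots,v_4$ of singular vectors. The five forms $\varphi$ and $\varphi+(v_i,\cdot)$ have the same type. A common zero of them lies in $\Pi$, and so is zero.

Thus every root subgroup is centralized by one of the five involutions. Since $U^w$ is the product of its root subgroups in any order, Proposition 2.3(1) gives $\operatorname{diam}X\le9$.

**Suppose $q\equiv3\pmod4$.** Let $L$ be the Levi subgroup with simple roots $\alpha_2,\alpha_5,\alpha_7$. In the simply connected group it contains $\mathrm{SL}_2(q)^3$, and $(-1,-1,-1)$ is the central involution of that group.

Let $j$ be a triple of elements of order $4$. Over the algebraic closure, $j$ is conjugate within $\mathrm{SL}_2^3$ to the toral element with
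$$f(\alpha)=\tfrac12(\alpha,\alpha_2+\alpha_5+\alpha_7)\bmod 2.$$
This has $f(z)=1$. So the triples $j$ lie in one of our two classes. As in §3.3, Lemma 3.2 and Proposition 2.4 give $\operatorname{diam}X\le6$.

Let $t_1,t_2,t_3$ be the elements $h_\gamma(-1)$ for $\gamma=\alpha_1,\alpha_3,\alpha_1+\alpha_3$. They are central in $L$ and have product $1$. They are conjugate under an $\mathrm{SL}_3(q)$ that centralizes $\mathrm{SL}_2(q)^3$.

Since $\varphi(\bar\gamma)=1$, multiplying by $t_i$ changes the type of $\varphi$. So all the elements $jt_i$ lie in the other class. Apply Proposition 2.4, using Lemma 3.2 for the factor $j$ and the sequence $t_1,t_2,t_3,t_1$ for the other factor. Again $\operatorname{diam}X\le6$.

### 4.3. The groups ${}^2G_2(q)$ with $q\ge27$

We use the following facts from [W]. The centralizer of an involution $z$ is $\langle z\rangle\times\mathrm{PSL}_2(q)$. So $|X|=q^2(q^2-q+1)$ and the valency is $q(q-1)$. The centralizer of a nontrivial element of order dividing $(q-1)/2$ contains one involution. The centralizer of a nontrivial element of order dividing $(q+1)/4$ contains three.

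Fix $x\in X$ and a neighbour $z$. In the factor $\mathrm{PSL}_2(q)$ of $C_G(z)$, double counting shows that $x$ inverts $(q+1)/2$ cyclic subgroups of each of the orders $(q-1)/2$ and $(q+1)/2$. Each such subgroup has $(q-3)/2$ elements $g$ of order greater than $2$. Each $g$ gives two neighbours $y=xg$ and $y=xgz$ of $z$.

A common neighbour of $x$ and $y$ centralizes $(xy)^2=g^2$. So, as $z$ varies, each $y$ arises at most once in the first case and at most three times in the second. The ball of radius $2$ about $x$ therefore has at least
$$q(q-1)\cdot\frac{(q+1)(q-3)}2\cdot\Big(1+\frac13\Big)$$
vertices. This exceeds $|X|/2$ exactly when $q^3-9q^2-7q+12>0$, which holds for $q\ge27$. So any two such balls meet, and $\operatorname{diam}X\le4$.

This completes the proof of Theorem 2, and of Theorem 1 in odd characteristic.

## 5. Characteristic two

In the rank one groups, distinct Sylow $2$-subgroups intersect trivially, and the involutions of a Sylow $2$-subgroup are central in it. This gives case (1) of Theorem 1. For the other groups we use the classification of involutions in [AS]; see also [LS].

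Let $\lambda$ be a cocharacter, defined over $\mathbb F_q$, of the ambient algebraic group. Let $A_\lambda$ be the group of rational points of
$$\langle U_\alpha:\langle\alpha,\lambda\rangle\ge2\rangle.$$
In a faithful representation, $A_\lambda$ consists of the $g$ such that $g-1$ raises $\lambda$-weights by at least $2$. A homomorphism $\phi$ of algebraic groups over $\mathbb F_q$ maps $A_\lambda$ into $A_{\phi\lambda}$.

The groups $A_\lambda$ and $A_{-\lambda}$ are normal in opposite parabolic subgroups. They are abelian if the *height* $\max_\alpha\langle\alpha,\lambda\rangle$ is at most $3$.

A *$\lambda$-bridge* is a walk of length $3$ from $A_\lambda$ to $A_{-\lambda}$. By Proposition 2.5,

> if $X$ has a $\lambda$-bridge with $\lambda$ of height at most $3$, then $\operatorname{diam}X\le9$.

We build all the bridges we need from groups of rank two.

### 5.1. Rank two

Number the roots of a rank two system $r_0,r_1,\dots$ in cyclic order, with $r_0$ short. Put $u_i=x_{r_i}(1)$. The following statements come from Chevalley's commutator formula modulo $2$.

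**Type $A_2$.** The walk $u_0,u_1,u_2,u_3$ is an $r_0^\vee$-bridge.

**Type $C_2$.** Here $u_i$ commutes with $u_{i+1}$ and $u_{i+2}$. The three classes have these bridges.

| Class | Bridge | $\lambda$ |
|---|---|---|
| $b_1$ | $u_1,\ u_3,\ u_3,\ u_5$ | $r_1^\vee$ |
| $a_2$ | $u_0,\ u_2,\ u_2,\ u_4$ | $r_0^\vee$ |
| $c_2$ | $u_0u_1,\ u_1u_2,\ u_2u_3,\ u_3u_4$ | $r_0^\vee$ |

**Type $G_2$.** For even $i$, put $z_i=u_{i-1}u_iu_{i+1}$. Conjugating $u_i$ by $u_{i+2}u_{i-2}$ gives $z_i$, so $z_i$ lies in the short root class.

Among $u_{-1},\dots,u_3$, the only nontrivial commutators are $[u_0,u_2]=[u_{-1},u_3]=u_1$. Hence $[z_0,z_2]=u_1^2=1$. By symmetry, $z_0,z_2,z_4,z_6$ is an $r_0^\vee$-bridge.

### 5.2. Classical groups

**Symplectic groups.** An involution $x$ of $\mathrm{Sp}_{2n}(q)$ is determined up to conjugacy by $l=\operatorname{rank}(x-1)\le n$ and by whether $\beta(v,xv)$ vanishes identically. If it does, the type is $a_l$, and $l$ is even. Otherwise the type is $b_l$ for odd $l$ and $c_l$ for even $l$.

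Let $\lambda_l$ have the weights $1$ and $-1$ on $V$, each with multiplicity $l$, and all other weights $0$. It has height $2$. We claim that for $n\ge2$ every class of rank $l$ has a $\lambda_l$-bridge.

For $b_1,a_2,c_2$ this is §5.1. For $b_3$, use $G_2<\mathrm{Sp}_6$. Short root elements have rank $3$, and $r_0^\vee$ has weights $\pm2,\pm1,\pm1$. So $z_0-1$ kills the sum of the positive weight spaces and maps $V$ into that sum. Thus $z_0\in A_{\lambda_3}$, and likewise $z_6\in A_{-\lambda_3}$.

Every other class is an orthogonal sum of these types and a trivial summand. Taking the sum of the bridges proves the claim.

**Linear and unitary groups.** The classes are determined by $l\le\frac12\dim V$. For $\mathrm{SL}_3$, use §5.1. In dimension $n\ge4$, the subgroup $\mathrm{Sp}_{2\lfloor n/2\rfloor}$ supplies a $\lambda_l$-bridge for each class, again of height $2$.

**Orthogonal groups.** It suffices to treat $\Omega^\pm_{2n}(q)$ with $n\ge4$. The involutions have types $a_l$ and $c_l$, with $l\le n$ even. Each type is a single class under $\mathrm O(V)$, and each $c_l$ is a single class under $\Omega(V)$. Let $m\ge3$ be the Witt index.

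* For $a_l$ we have $l\le m$. Use the bridge of rank $l/2$ in the subgroup $\mathrm{SL}_m$ of a Levi subgroup.
* For $c_2$, use the bridge of rank $2$ in $\mathrm{SL}_4$, mapped to $\Omega_6^+$.
* For $c_4$, use $G_2<\Omega_7<\Omega_8^\pm$. Short root elements have type $b_3$ on the $6$-dimensional section, so they have type $c_4$ on the $8$-space.
* For $c_l$ with $l>4$, add $(l-4)/2$ summands $\Omega_4^+=\mathrm{SL}_2\times\mathrm{SL}_2$ to the previous bridge. On each use the walk $u,u',u',u^-$. Here $u,u^-$ are opposite root elements of one factor, and $u'$ is a root element of the other. All have type $a_2$.

In each case the positive weights of $\lambda$ on $V$ equal $1$, except for at most one weight $2$. The roots are $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$, so the height is at most $3$.

### 5.3. Exceptional groups other than ${}^2F_4$

The table lists every class of involutions, with a subgroup that supplies a bridge. The label $rA_1$ denotes a product of root elements for $r$ mutually orthogonal simple roots.

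| Group | Classes | Subgroup and its classes |
|---|---|---|
| $G_2$, ${}^3D_4$ | long root | $\mathrm{SL}_3$ |
| $G_2$, ${}^3D_4$ | short root | $G_2$ |
| $F_4$ | $A_1,\ \tilde A_1,\ (\tilde A_1)_2,\ A_1\tilde A_1$ | Levi $C_3$: $b_1,a_2,c_2,b_3$ |
| $E_6$, ${}^2E_6$ | $A_1,2A_1,3A_1$ | Levi $A_5$ or ${}^2A_5$: ranks $1,2,3$ |
| $E_7$ | $A_1,2A_1,(3A_1)',(3A_1)''$ | the two Levi subgroups $A_5$: ranks $1,2,3$ |
| $E_7$ | $4A_1$ | $A_5A_2$: rank $3$ times rank $1$ |
| $E_8$ | $A_1,2A_1,3A_1,4A_1$ | Levi $A_7$: ranks $1,2,3,4$ |

The subsystem $A_5A_2$ of $E_7$ is obtained by deleting $\alpha_3$ from the extended diagram. Its factor $A_5$ contains $\alpha_2,\alpha_5,\alpha_7$, and its factor $A_2$ contains $\alpha_1$.

In $G_2$, the cocharacter $r_0^\vee$ has height $3$. In every other case, $\lambda$ is the sum of the coroots of $r\le4$ mutually orthogonal long roots. Those roots have weight $2$, and any other root pairs to at most $1$ with each of their coroots. So the height is at most $3$ if $r\le3$.

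If $r=4$, the four roots may be taken to be simple. By Cauchy–Schwarz, a root of weight $4$ would be half their sum, which is impossible. So the height is again at most $3$.

### 5.4. The groups ${}^2F_4(q)$ and the Tits group

The two classes of involutions of the Tits group are also classes of ${}^2F_4(2)$ [Atlas]. So it suffices to treat ${}^2F_4(q)$, including $q=2$.

Rescale all roots of $F_4$ to unit length. The Steinberg endomorphism permutes the root subgroups according to an isometry $\rho$ of order $2$. In characteristic $2$, root subgroups at an angle of at most $90^\circ$ commute. Moreover, every root occurring in a commutator $[U_\alpha,U_{\alpha'}]$, with $\alpha'\ne-\alpha$, has the form $s\alpha+t\alpha'$ with $s,t\ge1$.

The two classes are represented by $x=x_\alpha(1)x_{\rho\alpha}(1)$, where $\alpha$ and $\rho\alpha$ make an angle of $45^\circ$ or $90^\circ$. Let $v$ be the unit vector along $\alpha+\rho\alpha$. By the previous paragraph,
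$$\langle U_\gamma:(\gamma,v)\ge1/\sqrt2\rangle$$
is abelian, and is normal in the parabolic subgroup defined by $v$. Its group of fixed points $A_v$ contains $x$. Define $A_{-v}$ in the same way.

The relative Weyl group is dihedral of order $16$, with central involution $-1$. So it contains an element $w$ with $w^2=-1$. Since $w$ commutes with $\rho$, both $w$ and $w\rho$ are skew-symmetric. Thus $w\alpha$ and $w\rho\alpha$ are orthogonal to both $\alpha$ and $\rho\alpha$. So $x,x^w,x^{w^2}$ is a walk from $A_v$ to $A_{-v}$, and Proposition 2.5 gives $\operatorname{diam}X\le7$.

## 6. Alternating and sporadic groups

A class of involutions of $\mathrm{Alt}(n)$ is also a class of $\mathrm{Sym}(n)$. By [BBPR1], a graph for $\mathrm{Sym}(n)$ has diameter at most $4$ unless the involutions fix exactly one point or are the transpositions of $\mathrm{Sym}(4)$.

An even involution with exactly one fixed point requires $n=4m+1$. Two such involutions can commute only if they fix the same point. So the components are copies of the graph on the fixed-point-free involutions of $\mathrm{Sym}(4m)$. This gives case (2) of Theorem 1.

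For sporadic groups we quote diameter at most $4$ from [BBHR, RT, Ta], for all classes except $2C$ and $2D$ of the Baby Monster $\mathbb B$ and $2B$ of the Monster $\mathbb M$. We treat these three directly.

We use the following facts from [Atlas] and [BMW, §§5.1–5.2]. Let $\mathcal D$ be the class $2A$ of $\mathbb B$, let $a\in\mathcal D$, and put $H=C_{\mathbb B}(a)=2.{}^2E_6(2).2$.

* $\mathbb B$ has four orbits on pairs of distinct elements of $\mathcal D$. The products lie in $2B$, $2C$, $3A$ and $4B$ respectively.
* The set $\Theta(a)=\{a'\in\mathcal D:aa'\in2C\}$ is a class of $H$ outside $H'$. The group $H$ acts on it primitively with rank $4$.
* $H'$ contains no element of class $2C$ of $\mathbb B$.
* An involution of class $2B$ in ${}^2E_6(2)$, the short root class, has one lift in class $2B$ of $\mathbb B$ and one in class $2D$.

### Class $2C$ of $\mathbb B$

Consider the image of $\Theta(a)$ in ${}^2E_6(2).2$. By the Baer–Suzuki theorem, some product of two of its elements has order $3$. By Fischer's classification [F], it is not a class of $3$-transpositions, so some product has order $4$. The same orders therefore occur in $\Theta(a)$.

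A product of order $4$ also yields two distinct commuting elements of $\Theta(a)$. Their product lies in $H'$, so it is of class $2B$. There are two consequences.

First, the commuting graph on $\Theta(a)$ has an edge. It is connected by primitivity, and has diameter at most $3$ because the rank is $4$. So any two elements of $a\Theta(a)\subseteq X$ are at distance at most $3$.

Second, pairs in $\Theta(a)$ realize the products $2B$, $3A$ and $4B$. So any two elements of $\mathcal D$ are joined by at most two steps of the relation $\Theta$.

Now let $x\in a\Theta(a)$ and $y\in b\Theta(b)$. If $c\in\Theta(a)\cap\Theta(b)$, then the sequence $x,\ ac,\ cb,\ y$ gives $d(x,y)\le9$. The cases $b=a$ and $b\in\Theta(a)$ give shorter walks.

### Class $2D$ of $\mathbb B$

We first show that the short root class of ${}^2E_6(2)$ has diameter at most $2$. For a short root $\alpha$ of the relative root system $F_4$, let
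$$Q_\alpha=\langle U_\gamma:(\gamma,\alpha)>0\rangle.$$
Its centre $Z_\alpha$ is the natural module for the Levi factor $\Omega_8^-(2)$. The nonsingular vectors of $Z_\alpha$ lie in the short root class. Using a common apartment, we may assume that two given vertices lie in $Z_\alpha$ and $Z_{\alpha'}$.

If $\alpha'\ne-\alpha$, some short root $\gamma$ has positive inner product with both. Then $U_\gamma\le Q_\alpha\cap Q_{\alpha'}$ centralizes both vertices.

If $\alpha'=-\alpha$, identify the vertices with vectors $v,v'$ of the natural module for the common Levi factor. The space $\langle v,v'\rangle^\perp$ has dimension at least $6$. It therefore contains a nonzero singular vector $e$ and a nonsingular vector $u\perp e$. The Eichler transformation defined by $(e,u)$ is a short root element, and it fixes $v$ and $v'$. This proves the claim.

For $a\in\mathcal D$, let $Y_a\subseteq X$ be the set of lifts of class $2D$ of the short root class. Every element of $X$ lies in some $Y_a$. The two lifts of a short root element are not conjugate, so any element of $H$ that centralizes it modulo $\langle a\rangle$ centralizes both lifts. Hence $Y_a$ has diameter at most $2$.

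*Every involution of $H$ commutes with a member of $Y_a$.* Indeed, its image normalizes a conjugate of $Z_\alpha$, and fixes there a subspace of dimension at least $4$. This subspace contains a nonsingular vector, since the Witt index is $3$.

Let $a,a'\in\mathcal D$ commute. Choose $w\in Y_a$ commuting with $a'$, and then $w'\in Y_{a'}$ commuting with $w$. This shows that $d(Y_a,Y_{a'})\le1$. We saw above that the commuting graph on $\mathcal D$ has diameter at most $2$. Hence
$$\operatorname{diam}X\le2+1+2+1+2=8.$$

### Class $2B$ of $\mathbb M$

For $a$ of class $2A$ we have $C_{\mathbb M}(a)=2.\mathbb B$. An involution in the $2$-central class $2B$ of $\mathbb B$ has one lift in each of the two classes of involutions of $\mathbb M$. Let $Y_a$ consist of the lifts in $X$.

Then $Y_a$ spans a copy of $\mathcal C(\mathbb B,2B)$, which has diameter $2$ [BBHR]. By Sylow's theorem, every involution of $C_{\mathbb M}(a)$ commutes with a member of $Y_a$. As before, $d(Y_a,Y_{a'})\le1$ when $a$ and $a'$ commute.

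Let $x\in X$ and $y\in Y_a$. Since $x$ and $a$ are not conjugate, some involution $t$ commutes with both, as in [BF]. If $t\in X$, then $d(x,y)\le1+1+2$. Otherwise $t$ is of class $2A$, and passing through $Y_t$ gives $d(x,y)\le1+2+1+2$.

By the classification of finite simple groups, this completes the proof of Theorem 1. ∎

## 7. Two complements

**Corollary.** *Let $G$ be a simple adjoint algebraic group over an algebraically closed field, other than $\mathrm{PGL}_2$ in characteristic $2$. Then every commuting involution graph of $G$ is connected of diameter at most $9$.*

*Proof.* Over $\overline{\mathbb F}_p$, two conjugate involutions and a conjugating element lie in a finite simple Chevalley group over a large field, and Theorem 1 applies. For a fixed root system, the assertion is a first-order statement about the field. It therefore transfers to all algebraically closed fields of the same characteristic, and to characteristic zero. ∎

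**There is no bound for arbitrary finite groups.** Let $G=\mathrm{Alt}(5)\wr\mathrm{Sym}(n)$ with $n\ge2$. Let $X$ consist of the elements of the base group with one trivial coordinate and $n-1$ coordinates of order $2$.

One step can move the trivial coordinate and leave any involution in its old place. So the graph is connected. Along a walk, however, a coordinate can pass to another Sylow $2$-subgroup of $\mathrm{Alt}(5)$ only by becoming trivial. Changing all $n-1$ nontrivial coordinates in this way needs $n-1$ intermediate vertices. So the diameter is at least $n$, although $G$ has trivial soluble radical.
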